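\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\att}{\operatorname{att}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{\emph{#2}}\end{equation}}

\title{Graphs of girth at least six with no even hole longer than their girth are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with minimum degree at least three and girth $g\ge 6$ has an induced cycle of even length greater than $g$. Hence, for every $\ell\ge3$, graphs of girth $2\ell$ with no longer even hole are 3-colorable. This settles the case $\ell=3$ of a conjecture of Wu, Xu and Xu and strengthens the known cases $\ell\ge4$. The case $\ell=2$ remains open.
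\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. For $X\subseteq V(G)$, we write $G|X$ for the subgraph induced by $X$ and $G\setminus X$ for the result of deleting $X$. The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. We often identify an edge or a subgraph with its vertex set. Two disjoint sets are \emph{anticomplete} if no edge joins them. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph. A \emph{stable triple} is a set of three pairwise non-adjacent vertices.

Paths and cycles need not be induced, and their \emph{length} is their number of edges. The interior of a path $P$ is denoted by $P^*$. A \emph{hole} is an induced cycle of length at least four. The \emph{girth} is the least length of a cycle, and is infinite for a forest. For $\ell\ge2$, let $\mathcal H_\ell$ be the class of graphs of girth $2\ell$ with no even hole of length greater than $2\ell$. Wu, Xu and Xu proposed the following (see \cite{chen,wangwu}):

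\begin{conjecture}\label{conj}
For every $\ell\ge2$, every graph in $\mathcal H_\ell$ is 3-colorable.
\end{conjecture}

Chen \cite{chen} proved this for $\ell\ge5$, and Wang and Wu \cite{wangwu} proved it for $\ell=4$. We prove it for $\ell=3$. Our argument treats all $\ell\ge3$ at once and gives a stronger conclusion:

\begin{theorem}\label{main}
Let $\ell\ge3$, and let $G$ be a non-null graph of girth at least $2\ell$ with no even hole of length greater than $2\ell$. Then $G$ has a vertex of degree at most two.
\end{theorem}

The first sentence of the abstract follows by taking $\ell=\lfloor g/2\rfloor$. From now on $\ell\ge3$ is fixed, and $\GG$ is the class of graphs of girth at least $2\ell$ with no even hole of length greater than $2\ell$. It is closed under taking induced subgraphs.

Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c showed that a triangle-free graph with at least three vertices, no even hole and no clique cutset is built from a hole by adding ears of a special kind. We need only the description of the last ear:

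\begin{theorem}[\cite{cckv}]\label{ear}
Let $F$ be a triangle-free graph with at least three vertices, no even hole and no clique cutset. Then either $F$ is a hole, or there are an induced path $P$ and a vertex $z\notin P$ such that $z$ is adjacent to both ends of $P$ and to some vertex of $P^*$, and $N(P^*)\subseteq V(P)\cup\{z\}$.
\end{theorem}

Our plan comes from the proof by Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c \cite{isk4} that triangle-free graphs with no induced subdivision of $K_4$ are 3-colorable. They choose an extremal wheel and show that no piece of the rest of the graph attaches to many of its sectors. This lets them pass to a smaller piece, under an induction hypothesis that asks for a vertex of small degree outside $N[x]\cup N[y]$ for a prescribed pair $x,y$. Here the role of the wheel is played by the following object.

Let $C$ be an even hole of $G\in\GG$. A \emph{short jump} of $C$ is a path of length $\ell$ that joins two antipodal vertices of $C$ and has its interior outside $C$. The \emph{frame} of $C$ is the union $\Theta$ of $C$ and all its short jumps. The vertices of $N(\Theta)$ are \emph{ports}, the components of $G\setminus N[\Theta]$ are \emph{patches}, and the components of $G\setminus\Theta$ are \emph{bridges}. The \emph{ports of} a patch $Y$ are the vertices of $N(Y)$, and $\att(Y)$ is the set of vertices of $\Theta$ adjacent to a port of $Y$. We call $Y$ \emph{narrow} if $\att(Y)$ is a clique, and \emph{wide} otherwise. We prove:

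\begin{theorem}\label{frames}
Let $\Theta$ be a frame in a graph $G\in\GG$, and suppose that all its patches are wide. Then $N(X)$ includes no stable triple, for every bridge $X$.
\end{theorem}

The induction runs over two kinds of pieces, both called \emph{pockets}:
\begin{itemize}
\item an \emph{edge pocket} is a component of $G\setminus(N[x]\cup N[y])$, where $xy$ is an edge;
\item a \emph{hole pocket} is a component of $G\setminus C_0$, where $C_0$ is an even hole, that does not include the interior of a short jump of $C_0$.
\end{itemize}

\begin{theorem}\label{pockets}
Every pocket of a graph $G\in\GG$ contains a vertex of degree at most two in $G$.
\end{theorem}

In outline, we take a smallest pocket $D$ in which all degrees are at least three. We find an even hole in $D$, or nearly in $D$, and consider its frame $\Theta$. A narrow patch would normally give a smaller edge pocket. If all patches are wide, then Theorem~\ref{frames} shows that there are at least two bridges, and one of them is a smaller hole pocket. Extra work is needed when $D$ is an edge pocket and a short jump leaves $D$.

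Some other ingredients have earlier sources. Parity arguments for paths that jump over an even hole are the basis of \cite{chen,wangwu}. A smallest piece cut off by the neighborhood of an edge was used in \cite{balanceable} to find vertices of degree two in balanceable graphs. As in \cite{isk4}, one case ends with a long path of vertices of degree two.

Section~2 contains the proof of Theorem~\ref{frames}. In Section~3 we find even holes in pockets. In Section~4 we prove Theorems~\ref{pockets} and~\ref{main} and deduce the coloring result.

We close the introduction with two elementary facts. The first holds because a violation gives a cycle of length less than $2\ell$. The second is well known, and a proof appears in \cite{isk4}.

\begin{lemma}\label{girth}
In a graph in $\GG$, the even holes are exactly the cycles of length $2\ell$, and a vertex outside an even hole has at most one neighbor in it.
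\end{lemma}

\begin{lemma}\label{claw}
Let $a,b,c$ be three vertices of degree one in a connected triangle-free graph. Then the graph has an induced subdivision of $K_{1,3}$ with leaves $a,b,c$.
\end{lemma}

\section{Frames}

In this section $G\in\GG$, and $\Theta$ is the frame of an even hole $C$ of $G$.

\begin{lemma}\label{shape}
Either $\Theta=C$, or $\Theta$ consists of at least three paths of length $\ell$ with the same ends, whose interiors are pairwise disjoint and anticomplete. Every short jump of an even hole of $\Theta$ lies in $\Theta$.
\end{lemma}

\begin{proof}
A short jump forms a cycle of length $2\ell$ with each half of $C$. These cycles are induced, so its interior has no neighbors in $C$ other than its ends.

Suppose that short jumps $P,Q$ have different pairs of ends. Name these $u,v$ and $u',v'$, so that $C$ has a path $A$ from $u$ to $u'$ and a path $B$ from $v$ to $v'$, both of length $a$, where $1\le a\le\ell/2$. The other two arcs of $C$ have length $\ell-a\ge2$. If $P^*$ and $Q^*$ are disjoint and anticomplete, then $P\cup Q\cup A\cup B$ is a hole of length $2\ell+2a$, which is impossible. Otherwise there are paths from $u$ to $u'$ and from $v$ to $v'$, with interiors in $P^*\cup Q^*$ and total length at most $2\ell+2$. They form cycles with $A$ and $B$, so $2\ell+2+2a\ge4\ell$. This contradicts $a\le\ell/2$.

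Thus all short jumps of an even hole have the same ends. Two distinct paths of length $\ell$ with the same ends must form a cycle of length $2\ell$, and hence a hole. This gives the first statement, and shows that if $\Theta\ne C$ then $\Theta$ contains every path of length $\ell$ between the common ends $u,v$. In that case every even hole of $\Theta$ has a short jump with ends $u,v$. All its short jumps therefore have these ends and lie in $\Theta$.
\end{proof}

When $\Theta\ne C$, we call the paths in Lemma~\ref{shape} \emph{strands}. In either case $\Theta$ is a 2-connected bipartite induced subgraph, and any two of its vertices lie on an even hole of $\Theta$. So each port has exactly one neighbor in $\Theta$, its \emph{parent}.

Color $\Theta$ properly with two colors, and give each port the color opposite to that of its parent. A \emph{link} is an induced path of $G\setminus\Theta$ whose ends are distinct ports. The ports in its interior are its \emph{hubs}, and a link without hubs is an \emph{ear}. A link is \emph{straight} if it has even length and ends of the same color, or odd length and ends of different colors. Otherwise it is \emph{twisted}. A cycle made of links and of edges with an end in $\Theta$ is even exactly when an even number of these links are twisted. Likewise, a link made of shorter links is straight exactly when an even number of them are twisted.

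\begin{lemma}\label{links}
Every link has length at least $\ell-1$; in particular, no two ports are adjacent. Moreover, let $L$ be a straight link whose ends have parents $t,t'$, and let $H$ be the set of parents of its hubs. If $t,t'$ belong to the same component of $\Theta\setminus H$, then either
\begin{itemize}
\item $L$ is an ear of length $2\ell-3$, and $t$ is adjacent to $t'$; or
\item $t=t'$, and $L$ has at most one hub.
\end{itemize}
\end{lemma}

\begin{proof}
A link of length at most $\ell-2$ extends to a cycle of length at most $\ell$, or to a path of length at most $\ell$ between two vertices of an even hole of $\Theta$. The girth forces this to be a short jump of that hole, contrary to Lemma~\ref{shape}.

Now join $t$ to $t'$ by a shortest path of $\Theta\setminus H$. Together with $L$ it forms an even hole, which has length $2\ell$. If $t=t'$, then $L$ has length $2\ell-2$, and so has at most one hub. If $t\ne t'$, then $L$ has length at most $2\ell-3$, and so is an ear. Suppose that $t,t'$ are distinct and non-adjacent. An even hole of $\Theta$ through $t,t'$ includes a path between them of length at least $\ell$. With $L$, this path forms an even hole of length at least $2\ell+1$, a contradiction.
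\end{proof}

A straight ear whose ends have distinct parents is called \emph{flat}. By Lemma~\ref{links}, these parents are adjacent, and they form an even hole with the ear. In particular, an ear is twisted if the parents of its ends are distinct and non-adjacent. Any two ports of a patch $Y$ are joined by an ear \emph{through} $Y$, that is, one with interior in $Y$.

\begin{lemma}\label{flat}
Let $E_1,E_2$ be flat ears with a common end $m$, and let their other ends be $m_1,m_2$. Then $m_1,m_2$ have the same parent. If $m_1\ne m_2$, they are joined by a straight link with all its vertices in $E_1\cup E_2$.
\end{lemma}

\begin{proof}
We may assume that $m_1\ne m_2$. Let $t$ be the parent of $m$. Let $w_1\in E_1$ and $w_2\in E_2$ be at distances $i$ and $j$ from $m$ along their ears, and at distance $\varepsilon\in\{0,1\}$ from each other. There is a closed walk of length $i+j+\varepsilon$ through $m$. There is another, of length $(2\ell-1-i)+(2\ell-1-j)+\varepsilon$, through $m_1,t,m_2$. These lengths have the same parity, and their sum is at most $4\ell$. Since odd cycles have length at least $2\ell+1$, both lengths are even.

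So the colors of $m,m_1,m_2$ extend to a proper 2-coloring of the subgraph induced by $E_1\cup E_2$. An induced path from $m_1$ to $m_2$ in this subgraph is a straight link, whose only possible hub is $m$. The parents of $m_1,m_2$ are both adjacent to $t$, and hence not to each other. By Lemma~\ref{links} they are equal.
\end{proof}

\begin{lemma}\label{triple}
For every patch $Y$, the set $\att(Y)$ includes no stable triple.
\end{lemma}

\begin{proof}
Suppose that $m_1,m_2,m_3$ are ports of $Y$ whose parents $t_1,t_2,t_3$ form a stable triple. Apply Lemma~\ref{claw} to $t_1,t_2,t_3$ in the subgraph induced by $Y$ and these six vertices. The resulting tree includes a link between each two of $m_1,m_2,m_3$. The sum of the three lengths is even, and so is the number of pairs $m_i,m_j$ with different colors. Hence one of these links is straight. It has at most one hub, and $\Theta$ is 2-connected, so this contradicts Lemma~\ref{links}.
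\end{proof}

Say that two distinct patches \emph{meet} if they have a common port.

\begin{lemma}\label{meet}
Let $Y,Y'$ be distinct patches and let $t\in\att(Y)\cap\att(Y')$. Suppose that $s\in\att(Y)$ and $s'\in\att(Y')$ are equal or adjacent, and that $s,s'\notin N[t]$. Then $Y$ and $Y'$ meet.
\end{lemma}

\begin{proof}
Take an ear through $Y$ whose ends have parents $t,s$, and one through $Y'$ whose ends have parents $t,s'$. Both are twisted. If $Y,Y'$ do not meet, the ears are disjoint and anticomplete. With $t,s,s'$ they then form an even hole of length at least $2(\ell-1)+4$, a contradiction.
\end{proof}

\begin{lemma}\label{pair}
Let $Y,Y'$ be wide patches that meet. Let $m_p$ be a port of $Y$ with parent $p\notin\att(Y')$, and let $m_q$ be a port of $Y'$ with parent $q\notin\att(Y)$. Then there are distinct non-adjacent vertices $t,t'$ such that
\begin{itemize}
\item $\att(Y)=\{p,t,t'\}$ and $\att(Y')=\{q,t,t'\}$; and
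\item a flat ear joins $m_p$ to a port with parent $t$, and a flat ear joins $m_q$ to a port with parent $t'$. In particular, $pt$ and $qt'$ are edges.
\end{itemize}
\end{lemma}

\begin{proof}
We first observe:
\claim{one}{Let $h$ be a port of both patches, $m$ a port of $Y$ only, and $m'$ a port of $Y'$ only, and let their three parents be distinct. Of an ear from $h$ to $m$ through $Y$ and an ear from $h$ to $m'$ through $Y'$, exactly one is flat.}
Indeed, their union is a link with one hub, and it is twisted by Lemma~\ref{links}.

Let $h$ be a common port, with parent $t$. By \eqref{one} and symmetry, we may assume that some ear from $h$ to $m_p$ through $Y$ is flat. Then $p$ is adjacent to $t$, and all ears from $h$ to $m_q$ through $Y'$ are twisted. Since $Y$ is wide, it has a port $h'$ whose parent $t'$ is different from $p$ and $t$.

By Lemma~\ref{flat} at $h$, the ears from $h$ to $h'$ through $Y$ are twisted. So $h'$ is also a port of $Y'$, for otherwise $h,h',m_q$ violate \eqref{one}. By Lemma~\ref{flat} at $m_p$, the ears from $h'$ to $m_p$ are twisted. By \eqref{one}, the ears from $h'$ to $m_q$ through $Y'$ are therefore flat. This holds for every choice of $h'$, so Lemma~\ref{flat} at $m_q$ shows that $t'$ is unique. Thus $\att(Y)=\{p,t,t'\}$. Repeating the argument from the flat ear between $h'$ and $m_q$ gives $|\att(Y')|=3$, and so $\att(Y')=\{q,t,t'\}$.

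Finally, take an ear from $h$ to $h'$ through each of $Y,Y'$. Both are twisted, by Lemma~\ref{flat}, so they form an even hole. If $t$ were adjacent to $t'$, each ear would form an odd cycle with $t,t'$, and so would have length at least $2\ell-2$. The hole would then be longer than $2\ell$.
\end{proof}

We are now able to prove Theorem~\ref{frames}, in the following form.

\begin{theorem}\label{frames2}
If all patches of $\Theta$ are wide and $X$ is a bridge, then $N(X)$ includes no stable triple.
\end{theorem}

\begin{proof}
We may assume that $X$ is not a single port. Since no two ports are adjacent, $X$ consists of some patches and their ports. Any two of these patches are connected by a sequence of patches in which consecutive terms meet. Below, all patches are in $X$.
\claim{iff}{Two distinct patches $Y,Y'$ meet if and only if $\att(Y)\cap\att(Y')$ contains two non-adjacent vertices.}
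The ``if'' part follows from Lemma~\ref{meet}. The ``only if'' part follows from wideness when one of the two sets includes the other, and from Lemma~\ref{pair} otherwise.

Choose $Y$ with $|\att(Y)|$ maximum. By Lemma~\ref{triple}, we may assume that $N(X)\ne\att(Y)$. Then some patch $Y'$ with $\att(Y')\not\subseteq\att(Y)$ meets a patch $Y_0$ with $\att(Y_0)\subseteq\att(Y)$. By \eqref{iff}, $Y'$ meets $Y$. By the choice of $Y$, Lemma~\ref{pair} applies to $Y,Y'$, and we adopt its notation. In particular, $|\att(Y'')|\le3$ for every patch $Y''$.
\claim{both}{Every patch $Y''$ satisfies $t,t'\in\att(Y'')$.}
Otherwise some patch $Y''$ without this property meets a patch $Y_0$ with it. By \eqref{iff} and symmetry, we may assume that $\att(Y_0)=\{s,t,t'\}$, where $s,t'$ are non-adjacent and belong to $\att(Y'')$. Hence $t\notin\att(Y'')$. By Lemma~\ref{triple}, $s$ is adjacent to $t$, and so $Y''$ meets $Y'$ by Lemma~\ref{meet}. But $\att(Y'')\cap\att(Y')$ is included in the edge $qt'$, contrary to \eqref{iff}. So \eqref{both} holds.

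Suppose that some patch $Y''$ has a port $m_s$ with parent $s\notin\{p,q,t,t'\}$. Then $\att(Y'')=\{s,t,t'\}$, and Lemma~\ref{pair} applies to each two of $Y,Y',Y''$. Of any two of $m_p,m_q,m_s$, one is therefore joined by a flat ear to a port with parent $t$, and the other to a port with parent $t'$. So one of the three has flat ears of both kinds, contrary to Lemma~\ref{flat}. Hence $N(X)$ is the union of the edges $pt$ and $qt'$, and includes no stable triple.
\end{proof}

\section{Tools}

In this section we find even holes in pockets. Let $D$ be a pocket of $G\in\GG$. Its \emph{base} is $T=N(D)\cup\{x,y\}$ if $D$ is an edge pocket for $xy$, and $T=V(C_0)$ if $D$ is a hole pocket for $C_0$. Let $G_D=G|(D\cup T)$. Every vertex of $D$ has the same neighbors in $G_D$ as in $G$. Call $D$ \emph{bad} if all its vertices have degree at least three.

\begin{lemma}\label{holepocket}
Let $D$ be a bad hole pocket for $C_0$. Then $G_D$ has an even hole $C\ne C_0$. Moreover, the frame of $C$ in $G_D$ intersects $C_0$ in a clique.
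\end{lemma}

\begin{proof}
We work in $G_D$, where $C_0$ is its own frame. Let $L_i$ be the set of vertices at distance $i$ from $C_0$, and let $d$ be maximum with $L_d\ne\emptyset$. The set $L_1$ is stable and each of its vertices has only one neighbor in $L_0$, so $d\ge2$.

Let $z\in L_d$, and let $a_1,a_2,a_3$ be neighbors of $z$. Let $P_i$ be a shortest path from $a_i$ to $L_{d-2}$; it has length one or two. Let $F$ be induced by $P_1,P_2,P_3,L_0$ and all $L_j$ with $j\le d-3$. Then $F$ is connected and $z\notin F$. Since there is no cycle of length at most five, $a_i$ has no neighbor in $P_j$ for $j\ne i$. It follows that each $a_i$ has degree one in $F$. Also, $z$ has no other neighbors in $F$. By Lemma~\ref{claw}, there are three paths from $z$ to another vertex, any two of which form a hole. Two of them have the same parity and give $C$.

Suppose that two non-adjacent vertices of $C_0$ lie in the frame of $C$. They lie on an even hole $C'$ of that frame, and $C'\ne C_0$ because $C_0$ has no short jump. By Lemma~\ref{links}, a subpath of $C'$ with distinct ends in $C_0$ and non-empty interior in $D$ has length at least $\ell+1$. So $C'$ consists of one such subpath $Q$ and a path $R$ of $C_0$ of length at least two. Relative to $C_0$, the interior of $Q$ is a straight link. As $C'$ is induced, the parents of its ends are non-adjacent, and no hub has its parent in $R$. This contradicts Lemma~\ref{links}.
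\end{proof}

\begin{lemma}\label{four}
Let $F\in\GG$ be non-null, with minimum degree at least two and no even hole. Then $F$ has a path of four vertices, each of degree two in $F$.
\end{lemma}

\begin{proof}
If $F$ has no clique cutset, let $F'=F$ and $K=\emptyset$. Otherwise choose a clique cutset, and a component $B$ of the rest of $F$, with $|B|$ minimum; let $K=N(B)$ and $F'=F|(B\cup K)$. A clique cutset of $F'$ would cut off a proper subset of $B$, so there is none. In both cases the vertices of $F'\setminus K$ have all their neighbors in $F'$, and so $F'$ has at least three vertices.

The girth of $F$ is at least seven. If $F'$ is a hole, it has five consecutive vertices outside $K$. Otherwise take $P$ and $z$ as in Theorem~\ref{ear}. The neighbors of $z$ divide $P$ into at least two subpaths of length at least five, whose interior vertices have degree two in $F'$. The clique $K$ intersects at most one of these interiors, and another one gives the path.
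\end{proof}

\begin{lemma}\label{edgepocket}
Every bad edge pocket $D$ includes an even hole.
\end{lemma}

\begin{proof}
Let $D$ be a pocket for $xy$. Since the girth is at least six, each vertex of $D$ has at most one neighbor outside $D$. Suppose that $G|D$ has no even hole. By Lemma~\ref{four}, it has a path $p_1p_2p_3p_4$ in which each $p_i$ has a neighbor $n_i\in N(x)\cup N(y)$. The vertices $n_i,n_{i+1}$ are not both adjacent to $x$, nor both adjacent to $y$, as this would give a cycle of length at most five. So we may assume that $n_1,n_3\in N(x)$ and $n_2,n_4\in N(y)$. The cycle $xn_1p_1p_2n_2yx$ shows that $\ell=3$. But $xn_1p_1p_2p_3p_4n_4yx$ has length eight, and a chord would give a cycle of length at most five. So it is an even hole longer than $2\ell$, a contradiction.
\end{proof}

\section{Main Result}

We turn to Theorem~\ref{pockets}, which reads as follows in the language of Section~3.

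\begin{theorem}\label{pockets2}
No graph $G\in\GG$ has a bad pocket.
\end{theorem}

\begin{proof}
Suppose that $D$ is a bad pocket with $|D|$ minimum, and let $T$ be its base. A pocket of $G_D$ that is included in $D$ is a bad pocket of $G$. Hence no pocket of $G_D$ is a proper subset of $D$. From now on we work in $G_D$.

Take an even hole $C$ as in Lemma~\ref{holepocket} or Lemma~\ref{edgepocket}, and let $\Theta$ be its frame. Note that $\Theta$ intersects $D$.
\claim{bridge}{Every bridge $X$ such that $N(X)$ includes no stable triple contains a vertex of $T$.}
Interior vertices of three different strands form a stable triple, so $N(X)$ is included in an even hole $C'$ of $\Theta$. Then $X$ is a component of $G_D\setminus C'$, and it is a hole pocket by Lemma~\ref{shape}. If it avoids $T$, it is a proper subset of $D$. So \eqref{bridge} holds.
\claim{leaves}{$D$ is an edge pocket, and $\Theta$ intersects $T$.}
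Suppose not. Then either $D$ is an edge pocket for $xy$ and $\Theta\subseteq D$, or $T$ is a hole and $T\cap\Theta$ is a clique. In both cases $T\setminus\Theta$ is connected.

Let $e$ be an edge of $\Theta$. Then $N[e]$ intersects $D$, and we claim that $T\setminus N[e]$ is connected. For an edge pocket this holds because $x,y\notin N[e]$. For a hole pocket, $N[e]\cap T$ consists of at most four consecutive vertices of the hole $T$, because each port of that hole has one parent and no two ports are adjacent.

Suppose that a patch $Y$ is narrow, and choose $e$ with $\att(Y)\subseteq e$. Then $Y$ is a component of $G_D\setminus N[e]$, and another component intersects $\Theta$. One of these two avoids $T$, and is an edge pocket that is a proper subset of $D$. This is impossible, so all patches are wide.

By Theorem~\ref{frames2} and \eqref{bridge}, every bridge intersects $T$. Since $T\setminus\Theta$ is connected, there is only one bridge $X$. Every vertex of degree two in $\Theta$ has a neighbor outside $\Theta$: for vertices of $D$ this is because $D$ is bad, and for vertices of the hole $T$ it is because $T\cap\Theta$ is a clique. So $N(X)$ includes a stable triple, contrary to Theorem~\ref{frames2}. Thus \eqref{leaves} holds.

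\medskip
Let $D$ be an edge pocket for $xy$. Since $C\subseteq D$, the frame has at least three strands. Let $u,v\in C$ be their ends. Up to exchanging $x$ and $y$, one of the following cases occurs. In each we define a clique $K$, and in the last two a port $w$ with parent in $K$.
\begin{itemize}
\item $x,y\in\Theta$. Let $K=\{x,y\}$.
\item $x\in\Theta$ and $y\notin\Theta$. Let $K=\{x\}$ and $w=y$.
\item $x,y\notin\Theta$, and some $n\in N(D)\cap\Theta$ is adjacent to $x$. Let $K=\{n\}$ and $w=x$.
\end{itemize}
The set $K$ lies in the interior of a strand that is not part of $C$, and $\Sigma=N[K]\cap\Theta$ is a subpath of that strand. In the first two cases $u,v\notin\Sigma$, because $u,v\in D$. In the third case $\Sigma$ does not contain both $u$ and $v$, because $\ell\ge3$. So we may assume that $v\notin\Sigma$, and $\Theta\setminus\Sigma$ is connected.
\claim{where}{Every patch that intersects $T$ has $w$ as a port; in particular, there is none if $K=\{x,y\}$. Every port in $T$ either has its parent in $K$ or is a port of a patch that intersects $T$.}
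In the first case, every vertex of $T$ is in $N[K]$. In the other two, each neighbor of $w$ other than its parent lies in a patch with port $w$. This accounts for all of $T$ in the second case. In the third, it remains to consider the neighbors of $y$, and each of them lies in the patch containing $y$ or is a port of it. So \eqref{where} holds.

A narrow patch that avoids $T$ is an edge pocket and a proper subset of $D$. So every narrow patch $Y$ has $w$ as a port, and consequently $\att(Y)\subseteq\Sigma$.

Let $G'$ be obtained from $G_D$ by deleting all narrow patches. In $G'$, the frame $\Theta$ has the same ports and only wide patches, so Theorem~\ref{frames2} applies there. Let $b_1,b_2$ be the neighbors of $v$ in $C$. They are anticomplete to $\Sigma$. Since $D$ is bad, each $b_i$ is the parent of a port; let $X_i$ be the bridge of $G'$ containing this port.
\claim{entry}{Each $X_i$ contains a port that has its parent in $K$ or is a port of a narrow patch.}
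Otherwise $X_i$ is also a bridge of $G_D$, and $w\notin X_i$. By \eqref{where}, $X_i$ avoids $T$. This contradicts \eqref{bridge} and Theorem~\ref{frames2}, so \eqref{entry} holds.

Choose such a port $m_i\in X_i$, taking $m_i=w$ if possible, and failing that a port with parent in $K$ if possible. Its parent $s_i$ is in $\Sigma$. We have $X_1\ne X_2$, since $\{b_1,b_2,s_1\}$ is a stable triple. For the same reason, $N(X_i)$ does not contain two non-adjacent vertices of $\Sigma$. As $X_i$ has at least two ports, $m_i$ is a port of a wide patch $Y_i\subseteq X_i$.
\claim{twisted}{There is a twisted ear $E_i$ through $Y_i$ from $m_i$ to a port with parent $t_i\notin\Sigma$. If $s_i\notin K$, there is also a flat ear $E_i'$ from $w$ to $m_i$ through a narrow patch, and $E_i'\cup E_i$ is a twisted link.}
Since $Y_i$ is wide, $\att(Y_i)\not\subseteq\Sigma$. If $s_i\in K$, then any $t_i\in\att(Y_i)\setminus\Sigma$ is non-adjacent to $s_i$, and we are done.

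So let $s_i\notin K$. Then $K$ is a single vertex, and $\Sigma$ is a three-vertex path with end $s_i$. No port in $X_i$ has its parent in $K$, so $w\notin X_i$ and $\att(Y_i)\cap\Sigma=\{s_i\}$. Now $\att(Y_i)$ contains a vertex outside $N[s_i]$, or two neighbors of $s_i$. This gives the twisted ear $E_i$, using Lemma~\ref{flat} in the latter case. Let $E_i'$ be an ear from $w$ to $m_i$ through a narrow patch. The other end of $E_i$ has no neighbor in a narrow patch, and $w$ has none in $Y_i$. So $E_i'\cup E_i$ is a link with one hub, and it is twisted by Lemma~\ref{links}. Hence $E_i'$ is flat, and \eqref{twisted} holds.

\medskip
Suppose first that $s_1,s_2\notin K$. By Lemma~\ref{flat}, there is a straight link $Q$ from $m_1$ to $m_2$ within $E_1'\cup E_2'$. Suppose next that one of $m_1,m_2$ is $w$ and the other has its parent outside $K$, say $m_1=w$ and $s_2\notin K$; then let $Q=E_2'$. In both situations $E_1\cup Q\cup E_2$ is a straight link. It has at least two hubs, all with parents in $\Sigma$, while $t_1,t_2$ lie in the connected graph $\Theta\setminus\Sigma$. This contradicts Lemma~\ref{links}.

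We may therefore assume that $s_1\in K$, and that either $s_2\in K$ or $w\notin X_1$. Let $F=E_2$ if $s_2\in K$, and $F=E_2'\cup E_2$ otherwise. We claim that $E_1$ and $F$ are disjoint and anticomplete. The distinct bridges $X_1,X_2$ are anticomplete. If $s_2\notin K$, the only remaining possibility is an edge from $m_1$ to the interior of $E_2'$. But $E_2'$ and the parents of its ends form an even hole, which contains the parent of $m_1$, so Lemma~\ref{girth} rules this out.

Both $E_1$ and $F$ are twisted links from a port with parent in $K$ to a port with parent in $\Theta\setminus\Sigma$. The only possible hub is $m_2$, and then its parent is in $\Sigma\setminus K$. Join the two links through the clique $K$ at one end, and by a shortest path of $\Theta\setminus\Sigma$ from $t_1$ to $t_2$ at the other. Since $K$ is anticomplete to $\Theta\setminus\Sigma$, the result is an even hole. Its length is at least $2(\ell-1)+4>2\ell$. This contradiction proves Theorem~\ref{pockets2}.
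\end{proof}

Theorem~\ref{main} follows quickly.

\begin{theorem}\label{main2}
Every non-null graph in $\GG$ has a vertex of degree at most two.
\end{theorem}

\begin{proof}
Suppose that $G\in\GG$ has minimum degree at least three. Let $xy$ be an edge, let $n\ne y$ be a neighbor of $x$, and let $z\ne x$ be a neighbor of $n$. Since the girth is at least six, $z\notin N[x]\cup N[y]$. So $z$ lies in a bad edge pocket, contrary to Theorem~\ref{pockets2}.
\end{proof}

The hypothesis $\ell\ge3$ is necessary: the graph $K_{r,r}$ belongs to $\mathcal H_2$ and has minimum degree $r$, for every $r\ge2$. Thus the remaining case $\ell=2$ of Conjecture~\ref{conj} cannot be obtained from a degree bound, and we do not settle it. For all other $\ell$ we obtain the conjecture, even for list coloring.

\begin{theorem}
For every $\ell\ge3$, every graph in $\mathcal H_\ell$ is 3-choosable, and in particular 3-colorable.
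\end{theorem}

\begin{proof}
Since $\mathcal H_\ell\subseteq\GG$, it suffices to prove this for $\GG$, and we use induction on the number of vertices. Give each vertex of a non-null graph $G\in\GG$ a list of three colors. By Theorem~\ref{main2}, some vertex $z$ has degree at most two. Color $G\setminus z$ from its lists by induction. Some color in the list of $z$ is not used on its neighbors, and we give $z$ that color.
\end{proof}

\end{document}
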